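# Spectral Limits on Apparent Complexity: The Exact Range of Entropy Convergence and Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a hidden Markov model has finitely many mixed states, its myopic entropy rate and myopic state uncertainty are finite sums of polynomials times exponentials. This spectral form is necessary but not sufficient. We determine exactly which pairs of curves occur at positive entropy rate. Two second differences, measuring predictability gain and information erasure, must be nonnegative and satisfy a dominant-eigenvalue condition. For $\epsilon$-machines, the state uncertainty must also be bounded by a multiple of the surplus entropy rate. Nothing else is required: every such pair is generated, exactly and at every length, by a mixing finite-state machine that we construct. Consequently, subdominant eigenvalues and their indices can be prescribed independently in the two curves. We also obtain the exact joint range of the entropy rate, excess entropy, crypticity, transient information, and synchronization information.

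## I. Introduction

An observer of a hidden process learns two things as data accumulate: how to forecast the next symbol, and which state the source occupies. Each kind of learning traces a curve against observation length, and the familiar complexity measures are limits and moments of these curves [1].

Riechers and Crutchfield [2,3], extending Ref. [4], showed that both curves are matrix elements of powers of the mixed-state transition matrix $W$. Their spectral decomposition turns a machine with finitely many mixed states into closed-form curves. They also asked what range of behaviors these measures can display. The decomposition gives only an outer bound on that range, since $W$ and its readout vectors cannot be chosen freely. All are nonlinear functions of the same transition probabilities.

The following replaces the outer bound with a necessary and sufficient condition, for both curves at once. Table I summarizes the change.

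| Question | From Refs. [2,3] | Here |
|---|---|---|
| Predictability, $h_\mu(L)$ | Necessary spectral form | Exact range |
| Generation, $(h_\mu(L),\mathcal H(L))$ | Both curves use one $W$ | Exact joint range |
| Prediction, $(h_\mu(L),\mathcal H^+(L))$ | Both curves use the $\epsilon$-machine's $W$ | Exact joint range |
| Scalars $h_\mu,\mathbf E,\chi,\mathbf T,\mathbf S$ | Closed forms, $\mathbf S\ge\mathbf T$ | Complete list of constraints |

*Table I. Results for finite mixed-state presentations with positive entropy rate.*

Several constraints were already known. Block entropy is concave [1]. Block-state entropy, introduced in Ref. [5], is convex for $\epsilon$-machines [6], and its slopes are time-reversed versions of Birch's lower bounds [7]. For finite $\epsilon$-machines both curves converge exponentially [8]. Later work evaluates entropy rates when there are infinitely many mixed states [9].

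Converse results exist in neighboring settings. The $(R,k)$-Golden Mean processes have tunable Markov and cryptic orders [6]. Kontorovich used products of processes to prescribe mixing coefficients [10]. Our spectral condition is that of Berstel and Soittola for sequences generated by nonnegative matrices [11], familiar also from phase-type distributions [12]. Their theorem supplies a nonnegative matrix. The difficulty here is to supply a stationary process whose *entropies* follow two prescribed sequences. We know of no earlier characterization of either finite-state curve.

Section II sets up the measures and states the theorem. Section III proves necessity. Section IV introduces machines whose entropies can be found by counting, §V matches them to arbitrary spectral tails, and §VI assembles the pieces. Section VII draws the consequences.

## II. Convergence Curves and Their Profiles

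### A. Presentations and mixed states

Throughout, a *hidden Markov model* (HMM) has finitely many states, a finite alphabet, and labeled transition matrices $T^{(x)}$ with irreducible sum. It starts in its stationary distribution $\pi$. The state $\mathcal R_t$ precedes the symbol $X_t$, and $X_{a:b}=X_a\cdots X_{b-1}$.

An HMM is an *$\epsilon$-machine* if it is unifilar and its states are probabilistically distinct [2]. That is, state and symbol determine the next state, and no two states give the same distribution over futures.

Each allowed word $w$, including the empty one, induces a *mixed state*:
$$\langle\eta^w|=\frac{\langle\pi|T^{(w)}}{\langle\pi|T^{(w)}|\mathbf 1\rangle}.$$
The *mixed-state presentation* (MSP) is finite if there are finitely many of these. Two questions concern us.

- How uncertain is the next symbol? The *myopic entropy rate* is $h_\mu(L)=\mathrm H[X_{L-1}|X_{0:L-1}]$, for $L\ge1$. Its limit is $h_\mu$.
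- How uncertain is the state? The *myopic state uncertainty* is $\mathcal H(L)=\mathrm H[\mathcal R_L|X_{0:L}]$, for $L\ge0$. Its limit is $\mathcal H_\infty$. For an $\epsilon$-machine this curve is also written $\mathcal H^+(L)$.

The main formulae of Ref. [2] are:
$$h_\mu(L)=\langle\delta_\pi|W^{L-1}|\mathrm H(W^{\mathcal A})\rangle,\qquad \mathcal H(L)=\langle\delta_\pi|W^L|\mathrm H[\eta]\rangle,$$
where the kets list each mixed state's next-symbol entropy and state entropy. For a finite MSP, each curve is therefore a finitely supported sequence plus finitely many terms $P_\lambda(L)\lambda^L$. Here $\lambda$ is an eigenvalue of $W$, and the polynomial $P_\lambda$ has degree below $\lambda$'s index.

### B. Gain and erasure

**Definition 1.** The *profile* of two convergent sequences $h_\mu(L)$ and $\mathcal H(L)$ is the pair $(g,q)$ given by:
$$\begin{aligned}
g(L)&=h_\mu(L)-h_\mu(L+1), && L\ge1,\\
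q(L)&=\mathcal H(L-1)-2\mathcal H(L)+\mathcal H(L+1)-g(L), && L\ge1,\\
q(0)&=h_\mu(1)+\mathcal H(1)-\mathcal H(0).
\end{aligned}$$

Up to sign and indexing, $g$ is the predictability gain of Ref. [1]. We call $q$ the *erasure*, for reasons that §IV makes clear. Its partial sums are:
$$b(L)\equiv\sum_{j=0}^Lq(j)=h_\mu(L+1)+\mathcal H(L+1)-\mathcal H(L),$$
and these converge to $h_\mu$. Hence, for $L\ge1$:
$$\begin{gathered}
h_\mu=\sum_{j\ge0}q(j),\qquad h_\mu(L)-h_\mu=\sum_{j\ge L}g(j),\\
\mathcal H(L-1)-\mathcal H(L)=\sum_{j\ge L}\bigl[g(j)+q(j)\bigr].
\end{gathered}\tag{1}$$
The profile and $\mathcal H_\infty$ thus determine both curves.

### C. Which curves occur?

**Definition 2.** A nonnegative sequence $a$ is *admissible* if there is a *period* $p\ge1$ such that each subsequence $n\mapsto a(pn+j)$, $0\le j<p$, is either eventually zero or eventually equal to a finite sum:
$$P(n)\rho^n+\sum_{0<|\lambda|<\rho}P_\lambda(n)\lambda^n,\qquad 0<\rho<1,\tag{2}$$
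with polynomials $P\neq0$ and $P_\lambda$. The data in Eq. (2) may depend on $j$.

Nonnegativity forces $P$ to be real with positive leading coefficient. Every multiple of a period is again a period.

**Theorem.** *Let real sequences $h_\mu(L)$ and $\mathcal H(L)$ converge to $h_\mu>0$ and $\mathcal H_\infty\ge0$, and let $(g,q)$ be their profile.*

*(a) They are the curves of an HMM with finite MSP if and only if $g$ and $q$ are admissible.*

*(b) When $g$ and $q$ are admissible, the following are equivalent.*

1. *They are the curves of an $\epsilon$-machine with finite MSP.*
2. *For some constant $C$ and all $L\ge0$:*
$$\mathcal H(L)\le C\,[h_\mu(L+1)-h_\mu].\tag{3}$$
3. *$\mathcal H_\infty=0$ and, for some constant $C$ and all $L\ge1$:*
$$\sum_{j\ge L}q(j)\le C\sum_{j\ge L}g(j).\tag{4}$$

*In both parts the machine can be chosen aperiodic, so that its process is mixing.*

## III. A Positive Dynamic behind Both Curves

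### A. Pairs of mixed states

Consider an HMM with finite MSP. Note that $b(L)$ is the increment of the block-state entropy $\mathrm H[X_{0:L},\mathcal R_L]$. By stationarity:
$$b(L)=\mathrm H[X_0|X_{1:L+1},\mathcal R_{L+1}].$$
In particular, $q(0)\ge0$. By the Markov property, $b(L-1)=\mathrm H[X_0|X_{1:L+1},\mathcal R_L,\mathcal R_{L+1}]$. So, for $L\ge1$:
$$g(L)=\mathrm I[X_0;X_L|X_{1:L}],\qquad q(L)=\mathrm I[X_0;\mathcal R_L|X_{1:L+1},\mathcal R_{L+1}].$$

Both quantities compare two observers, one of whom missed $X_0$. Their mixed states $(\eta,\zeta)=(\eta^{X_{0:L}},\eta^{X_{1:L}})$ form a finite, time-homogeneous Markov chain. The next symbol has probability $\langle\eta|T^{(x)}|\mathbf 1\rangle$ and updates both entries. The update is defined because $\eta$'s support lies within $\zeta$'s. Call this chain's transition matrix $V$.

The two observers assign the laws $\eta_iT^{(x)}_{ij}$ and $\zeta_iT^{(x)}_{ij}$ to $(\mathcal R_L,X_L,\mathcal R_{L+1})$. The gain $g(L)$ is the mean relative entropy between their laws for $X_L$. The erasure $q(L)$ is the mean conditional relative entropy between their laws for $\mathcal R_L$ given $(X_L,\mathcal R_{L+1})$. Each relative entropy is a finite, nonnegative function of $(\eta,\zeta)$ alone. Therefore, for $L\ge1$, each of $g$, $q$, and $g+q$ has the form:
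$$\langle\alpha|V^{L-1}|\phi\rangle,\qquad\text{with all entries nonnegative.}\tag{5}$$

These sequences are summable by Eq. (1), and admissibility follows by Berstel's Perron–Frobenius argument [11]. Choose $p$ so that each irreducible diagonal block of $V^p$ is primitive or zero. On one residue class, Eq. (5) reads $\langle\alpha'|(V^p)^n|\phi\rangle$. Delete the states that lie on no $V^p$-path from the support of $\alpha'$ to that of $\phi$.

If the remaining matrix is nilpotent, the subsequence is eventually zero. Otherwise its spectral radius $\rho$ is its only eigenvalue of that modulus. Paths through a primitive block of radius $\rho$ contribute at least a positive constant times $\rho^n$ for large $n$. So Eq. (2) holds with $P\ne0$, and summability gives $\rho<1$. This proves necessity in part (a).

### B. Prediction locks the curves together

Now let the HMM be an $\epsilon$-machine. Choose $n$ so that distinct states have distinct length-$n$ word distributions. Under a mixed state $\eta$, the mutual information between the state and the next $n$ symbols then vanishes only if $\eta$ is a point mass. There are finitely many mixed states, so this information is at least $c\,\mathrm H[\eta]$ for a fixed $c>0$.

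Unifilarity gives $\mathrm H[X_{L:L+n}|\mathcal R_L]=nh_\mu$. Averaging over $X_{0:L}$, we find:
$$c\,\mathcal H(L)\le\mathrm I[\mathcal R_L;X_{L:L+n}|X_{0:L}]=\sum_{i=1}^n[h_\mu(L+i)-h_\mu]\le n[h_\mu(L+1)-h_\mu].$$
This is Eq. (3), so condition 1 implies condition 2.

Equation (3) forces $\mathcal H_\infty=0$. By Eq. (1), $\sum_{j\ge L}q(j)\le\mathcal H(L-1)$, and Eq. (4) follows. So condition 2 implies condition 3. It remains to construct the machines.

## IV. Registers

### A. Machines that only move bits

We use machines that route independent bits without combining them, in the spirit of the controlled swaps of conservative logic [13]. A bit has a *bias*, its probability in $(0,1/2]$ of being 1. Its *weight* is the binary entropy $\mathrm H_2$ of its bias. Every weight in $(0,1]$ is available.

**Definition 3.** A *register* has finitely many *cells* and *inputs*, each with a fixed bias. Some inputs are *controls*. Each time step proceeds as follows.

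1. The inputs are drawn afresh and independently. Let $\omega$ be the values of the controls.
2. A set of cells determined by $\omega$ is *read*. The emitted symbol lists all inputs and the contents of these cells.
3. Every cell is loaded from a cell or input of the same bias, according to an injection determined by $\omega$. Bits not loaded are *erased*.

Each control must be either always erased or always loaded into the same cell. From any cell, a bit must eventually be erased with probability one. The register is *legible* if the bit in any cell has positive probability of being read.

A bit is *shown* when it is an input or is read. Its *age* is the time since it was last shown, and is zero during a step that shows it.

**Lemma 1.** *With the cell contents as its state, a register is an aperiodic unifilar HMM with finite MSP and $\mathcal H_\infty=0$. If legible, it is an $\epsilon$-machine. Its profile is as follows.*

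- *$g(j)$ is the mean weight per step of bits read $j$ steps after their previous showing.*
- *$q(j)$ is the mean weight per step of bits erased at age $j$.*

*Proof.* Let $\pi$ make the cells independent with their biases. Given $\omega$, the cells not loaded from controls receive distinct independent bits of the correct biases. The other cells receive fixed controls. Hence $\pi$ is stationary.

Some finite input word erases all initial bits, and so sends every state to one state. Since $\pi$ has full support, the chain is irreducible and aperiodic. It is unifilar because the symbol lists the inputs. If the register is legible, two states that differ in a cell give different outputs under an input word that reads that cell's bit. The states are then probabilistically distinct.

The inputs during steps $0,\dots,L-1$ are independent of the initial bits and determine every bit's route. Observing $X_{0:L}$ amounts to learning these inputs and the initial bits that were read. Thus each mixed state fixes some cells and leaves the others independent with their biases, so the MSP is finite. With $s_{\rm in}$ the total input weight:
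$$\begin{aligned}
\mathrm H[X_{0:L}]&=Ls_{\rm in}+\text{mean weight of initial bits read in the first $L$ steps},\\
\mathcal H(L)&=\text{mean weight of initial bits neither read nor erased in those steps}.
\end{aligned}$$
In particular, $\mathcal H_\infty=0$.

Run the register in its stationary regime, where almost surely each bit entered at a finite time. Let $\hat g$ and $\hat q$ be the rates described in the lemma. A bit read at step $L-1$ is a previously unread initial bit exactly when its previous showing was at least $L$ steps earlier. Likewise, a bit erased at that step is an unread initial bit exactly when its age is at least $L$. Therefore:
$$h_\mu(L)=s_{\rm in}+\sum_{j\ge L}\hat g(j),\qquad\mathcal H(L-1)-\mathcal H(L)=\sum_{j\ge L}[\hat g(j)+\hat q(j)].$$
The stored weight is constant, so $\sum_{j\ge0}\hat q(j)=s_{\rm in}$. Comparison with Eq. (1) gives $(g,q)=(\hat g,\hat q)$. ∎

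Independent registers run side by side form a register. Their profiles add, and legibility is preserved.

### B. Building blocks

A *line* of length $\ell$ is a chain of $\ell$ cells that delays a bit by $\ell$ steps. A line of length zero is a direct connection. Write $\delta_j$ for the unit sequence at $j$. Within each of the next three blocks, all bits have the same weight $s$.

**Noise.** One input is shown and erased. The profile is $s(0,\delta_0)$.

**Loop.** Take $2^m$ lines of length $j\ge1$, and read all emerging bits. Use $m$ controls to choose one of these bits, erase it, and replace it with a fresh noncontrol input. The others reenter their lines. The controls are erased at once. The profile is:
$$s\bigl(2^m\delta_j,\ (m+1)\delta_0\bigr).$$

**Sieve.** Fix $1\le j\le R$. At each step, $m\ge1$ controls and one recycled bit enter $m+1$ lines of length $j$. The current controls choose one of the emerging bits, each choice having positive probability. This is possible since $2^m\ge m+1$. The other $m$ emerging bits are erased unread. The chosen bit crosses a line of length $R-j$, is read, and becomes that step's recycled bit. The profile is:
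$$s(\delta_R,\ m\delta_j).$$

All three blocks are legible registers. Varying $s$ and taking copies realizes every positive multiple of their profiles.

### C. Postponing erasure

A target may have $q(0)=0$, as does every Markov chain with distinct transition rows. So we need a way to remove erasure at age zero.

In loops, and in the mixers of §V, bits erased at age zero leave through a fixed list of *ports*. Each port receives one bit of a fixed bias per step, and each erased control has its own port.

Fix $1\le k\le R$ and a port of weight $s$. Attach a sieve with $j=k$, two controls of weight $s$, and one extra line of length $k$ fed by the port. The two controls choose among the four emerging bits. One bit per step is read after a gap $R$, and three are erased at age $k$. The result is again a register, and legibility is preserved. Doing this at every port makes the replacement:
$$(0,\delta_0)\ \longrightarrow\ (\delta_R,\ 3\delta_k)\tag{6}$$
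for each unit of age-zero erasure.

## V. Spectral Tails

### A. Mixers

Let $Q$ be a nonnegative $N\times N$ matrix with $\sigma=\langle\mathbf 1|Q|\mathbf 1\rangle\le1/4$. A *mixer* has $N$ entrances, $N$ lines of length $K\ge1$, and $N$ exits. It moves *packets* of bits, and one packet arrives at each entrance per step.

With probability $1-\sigma$, each entrance feeds its line and each line feeds its exit. With probability $Q_{ij}$, the routing differs in two places: line $i$ feeds line $j$, and entrance $j$ feeds exit $i$. Either way, every exit receives one packet.

To draw the routing, order the nonzero entries of $Q$ and give each a control. The first control equal to 1 selects its entry, and the default routing applies if there is none. The required bias is $Q_{ij}$ divided by one minus the sum of the earlier entries, so it is at most $2Q_{ij}$. The controls are erased at once. Their total weight obeys:
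$$\theta(Q)\le N^2\,\mathrm H_2\bigl(2\max_{ij}Q_{ij}\bigr).\tag{7}$$

A packet arriving at entrance $j$ enters line $j$ with probability $1-\sum_iQ_{ij}$. A packet emerging from line $i$ exits with probability $1-\sum_jQ_{ij}$. So the mean number of packets per step that leave after $Kn$ steps is:
$$w_Q(0)=\langle\mathbf 1|Q|\mathbf 1\rangle,\qquad w_Q(n)=\langle\mathbf 1|(I-Q)Q^{n-1}(I-Q)|\mathbf 1\rangle,\quad n\ge1.$$
These numbers sum to $N$.

For $0<c\le1$ and $\ell\ge1$, define a *component* $a_{c,Q,\ell}$ by $a_{c,Q,\ell}(\ell+Kn)=c\,w_Q(n)$, with value zero elsewhere. Feed the mixer with packets of fresh noncontrol inputs through lines of length $\ell$. There are two ways to treat the exits.

**Reading mixer.** Each packet is one bit of weight $c$, which is read and erased at the exit. The profile is:
$$\bigl(a_{c,Q,\ell},\ (Nc+\theta(Q))\delta_0\bigr).$$

**Erasing mixer.** Each packet has $M+1$ bits of weight $c/M$. A further $M$ controls of weight $c/M$, erased at once, choose one position in the exiting packets. Every position has positive probability. The chosen bits cross lines of length $d\ge0$ and are then read and erased. The other bits are erased unread at the exit. The profile is:
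$$g(L)=\tfrac1M\,a_{c,Q,\ell}(L-d),\qquad q=a_{c,Q,\ell}+\bigl(Nc/M+c+\theta(Q)\bigr)\delta_0.$$

Both are legible registers, and each has $q(0)\le2Nc+\theta(Q)$.

### B. Every admissible tail is a sum of components

The entropy rate and the early part of the profile are prescribed. So a tail must be matched exactly at arbitrarily small entropy cost. Long lines make this possible, because they make $Q$ small.

**Lemma 2.** *Let $a$ be admissible with period $p$, and let $\varepsilon>0$ and $L_1\ge1$. There are a multiple $K$ of $p$ and finitely many components, all with $\ell\ge L_1$, whose sum $\tilde a$ satisfies:*
$$0\le\tilde a\le a,\qquad\tilde a(L)=a(L)\ \text{ for all large }L,\qquad\sum\bigl[Nc+\theta(Q)\bigr]<\varepsilon.$$

*Proof.* Consider a residue class that is not eventually zero. For large $n$ we can write:
$$f(n)\equiv a(pn+j)=\rho^n\bigl[P(n)+\langle\alpha|A^n|\beta\rangle\bigr].$$
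Here $A$ is a real $\nu\times\nu$ matrix of spectral radius below one, with $\nu\ge1$, and $\alpha$ may vanish. Let $D=\deg P$, $K=p\kappa$, and $r=\rho^\kappa$. We first fix $\kappa$ large and then take an offset $n_0$ large.

For $n\ge0$, define the twice-summed tail:
$$e(n)=\sum_{i\ge1}i\,f\bigl(n_0+\kappa(n+i)\bigr)=\rho^{n_0}r^{n+1}\bigl[P_\kappa(n_0+\kappa n)+\langle\tilde\alpha|A^{\kappa n}|\beta\rangle\bigr],\tag{8}$$
where:
$$P_\kappa(y)=\sum_{i\ge1}i\,r^{i-1}P(y+\kappa i),\qquad\langle\tilde\alpha|=\langle\alpha|A^{n_0+\kappa}(I-rA^\kappa)^{-2}.$$
The polynomial $P_\kappa$ has degree $D$, and its leading coefficient is $(1-r)^{-2}$ times that of $P$. Also, $\tilde\alpha\to0$ as $n_0\to\infty$.

We will express the bracket in Eq. (8) as a nonnegative combination of sequences $\langle\mathbf 1|B^n|\mathbf 1\rangle$, where each $B$ has entries in $[0,1]$.

*The dominant mode.* Expand $P_\kappa(n_0+\kappa n)=\sum_{l=0}^Dt_l\binom nl$. Each $t_l$ is a polynomial in $n_0$ of degree $D-l$ with positive leading coefficient. For large $n_0$, then, $t_0$ is bounded below by a positive constant, and $0<t_{l+1}\le t_l/4$ for $l<D$.

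Reserve half of $t_0$. Set $t'_0=t_0/2$, $t'_l=t_l$ for $1\le l\le D$, and $t'_l=0$ for $l>D$. Since $t'_{l+1}\le t'_l/2$:
$$z_i\equiv t'_i-2t'_{i+1}+t'_{i+2}\ge0,\qquad t'_l=\sum_{i\ge l}(i+1-l)z_i.$$
Let $Z_i$ be the nilpotent shift matrix of size $i+1$. It has $\langle\mathbf 1|Z_i^l|\mathbf 1\rangle=\max(i+1-l,0)$, and so:
$$\sum_lt'_l\binom nl=\sum_{i=0}^Dz_i\,\langle\mathbf 1|(I+Z_i)^n|\mathbf 1\rangle.$$

*The subdominant modes.* The rest of the bracket is:
$$\tfrac12t_0\bigl[1+\langle u|A^{\kappa n}|v\rangle\bigr],\qquad|v\rangle=\xi|\beta\rangle,\quad\langle u|=\frac{2\langle\tilde\alpha|}{\xi t_0},$$
for any $\xi>0$. We can make $A^\kappa$, $v$, and $u$ arbitrarily small by choosing $\kappa$, $\xi$, and $n_0$, in that order.

Let $\Omega$ be an orthogonal matrix that sends the first unit vector $e_1$ to $|\mathbf 1\rangle/\sqrt{\nu+1}$. Set:
$$U=\begin{pmatrix}1&-\langle u|\\ |v\rangle&I\end{pmatrix},\qquad B=\Omega\,U^{-1}\begin{pmatrix}1&0\\0&A^\kappa\end{pmatrix}U\,\Omega^\top.$$
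Since $Ue_1=(1,v)^\top$ and $(1,u)U=(1+\langle u|v\rangle)e_1^\top$, we have:
$$1+\langle u|A^{\kappa n}|v\rangle=\frac{1+\langle u|v\rangle}{\nu+1}\,\langle\mathbf 1|B^n|\mathbf 1\rangle.$$
As $(u,v,A^\kappa)\to0$, every entry of $B$ tends to $1/(\nu+1)$. So the prefactor is positive and $B$'s entries lie in $(0,1)$ once these three quantities fall below a threshold depending only on $\nu$.

*Matching the tail.* Multiplying each matrix by $r$ and dropping zero terms gives:
$$e(n)=\sum_ic_i\,\langle\mathbf 1|Q_i^n|\mathbf 1\rangle,\qquad c_i>0,\quad n\ge0.$$
There are at most $D+2$ terms. Each $Q_i$ has size at most $\max(D,\nu)+1$ and entries in $[0,r]$. For large $\kappa$ we have $r\le1/4$, and each $Q_i$ defines a mixer. Second differences give, for $n\ge1$:
$$f(n_0+\kappa n)=e(n-1)-2e(n)+e(n+1)=\sum_ic_i\,w_{Q_i}(n).$$
At $n=0$, the last sum equals $e(1)$. By Eq. (8), $e(1)/f(n_0)\to r^2/(1-r)^2<1$ as $n_0\to\infty$. Thus the components with $\ell=pn_0+j$ sum to at most $a(\ell)$ at $\ell$, and to exactly $a(\ell+Kn)$ at $\ell+Kn$ for every $n\ge1$.

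Repeat this for $\kappa$ consecutive values of $n_0$ in each nonvanishing class, using one common $\kappa$. The resulting progressions are disjoint and cover the support of $a$ apart from a finite set.

By Eq. (7), each class has total control weight $O\bigl(\kappa\,\mathrm H_2(2\rho^\kappa)\bigr)$, uniformly in the offsets. We fix $\kappa$ so that the sum over classes is below $\varepsilon/2$. Finally, $\sum Nc=\sum_L\tilde a(L)$ is bounded by a tail sum of $a$. Large offsets make this less than $\min(1,\varepsilon/2)$ and ensure $\ell\ge L_1$. ∎

## VI. Assembling the Machine

### A. Predictors

Let $g$ and $q$ be admissible and satisfy condition 3. Since $\sum q=h_\mu>0$, there is a least $k$ with $q(k)>0$. For each $j\ge1$ with $q(j)>0$, Eq. (4) provides an $R(j)\ge j$ with $g(R(j))>0$. Define:
$$\mathbf x=\begin{cases}(0,\delta_0),&k=0,\\(\delta_{R(k)},\,3\delta_k),&k\ge1.\end{cases}$$
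When $k\ge1$, we apply Eq. (6) to every loop and mixer used below. In either case, each unit of their age-zero erasure contributes $\mathbf x$ to the profile. Fix $\varepsilon>0$ with $9\varepsilon<q(k)$ and, if $k\ge1$, with $6\varepsilon<g(R(k))$.

**The tail of $q$.** If $q$ has finite support, set $\tilde q=0$ and $g_1=g$.

Otherwise $g$ also has infinite support. Take a common period $p$. Among the nonvanishing classes of $g$, choose a class $j_*$ with the largest $\rho$, say $\rho_*$, breaking ties by the largest $\deg P$. Define $d(L)\in\{0,\dots,p-1\}$ by $L+d(L)\equiv j_*\pmod p$. This class dominates $g$'s tail sums. So there are $C'$ and $L_1>k$ such that:
$$q(L)\le C\sum_{j\ge L}g(j)\le C'\,g\bigl(L+d(L)\bigr),\qquad L\ge L_1.\tag{9}$$

Apply Lemma 2 to $q$, with this $L_1$, to obtain $\tilde q$. Each component lies in one residue class modulo $p$. Realize it by an erasing mixer with $d=d(\ell)$ and a common integer $M\ge2pC'$. These mixers produce the gain:
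$$g'(L)=\frac1M\sum_{L':\,L'+d(L')=L}\tilde q(L')\le\tfrac12g(L),$$
where the inequality uses Eq. (9) and the fact that there are at most $p$ terms.

The remainder $g_1=g-g'$ is admissible. Indeed, it differs from $g$ only on class $j_*$, where it eventually equals:
$$g(L)-\frac1M\sum_{d=0}^{p-1}q(L-d).$$
By Eq. (9), no class of $q$ has a dominant root above $\rho_*$. So the only possible root of modulus at least $\rho_*$ in this expression is $\rho_*$ itself. That root is present because $g_1\ge g/2$.

**The tail of $g$.** The sequence $q-\tilde q$ has finite support, which contains $k$. Apply Lemma 2 to $g_1$, with $L_1$ larger than every $R(j)$ for $j\ge1$ in that support. Realize the resulting $\tilde g$ by reading mixers.

Before postponement, all the mixers together have age-zero erasure $\tau<3\varepsilon$. The profile still to be supplied is:
$$\mathbf y=(g_1-\tilde g,\ q-\tilde q)-\tau\mathbf x.$$
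It is finitely supported and, by the choice of $\varepsilon$, nonnegative. Let $J$ be its set of positive coordinates. Then $J$ contains the support of $\mathbf x$. Whenever $J$ contains the $q$-coordinate $j\ge1$, it also contains the $g$-coordinate $R(j)$.

**The finite remainder.** Assign a building block to each coordinate in $J$:

| Coordinate | Block | Profile, up to a positive factor |
|---|---|---|
| $g(j)$ | Loop | $(\delta_j,0)+(m+1)2^{-m}\,\mathbf x$ |
| $q(j)$, $j\ge1$ | Sieve | $(0,\delta_j)+m^{-1}(\delta_{R(j)},0)$ |
| $q(0)$ | Noise | $(0,\delta_0)$ |

All these vectors are supported in $J$. As $m\to\infty$, they converge to the standard basis of $\mathbb R^J$. Since $\mathbf y$ is strictly positive on $J$, for large $m$ it is an exact positive combination of them. Every positive multiple of each vector is realizable.

Running the finitely many blocks side by side gives a legible register with profile exactly $(g,q)$. By Lemma 1 and Eq. (1), it is an aperiodic $\epsilon$-machine with finite MSP and the prescribed curves. This completes part (b).

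### B. Generators

For part (a), legibility is unnecessary, so erasure need not be accompanied by reading. Make three substitutions.

- Replace each sieve by a line of length $j$ that carries a fresh input to erasure. Its profile is $s(0,\delta_j)$.
- Postpone erasure with a plain line of length $k$, so that $\mathbf x=(0,\delta_k)$.
- In each erasing mixer, use single bits of weight $c$ and erase them unread at the exits. The profile is $(0,\ a_{c,Q,\ell}+\theta(Q)\delta_0)$.

Now $g_1=g$, and neither $R(j)$ nor Eq. (4) is needed. The same three steps produce a register with any admissible profile satisfying $\sum q>0$.

Finally, adjoin to the state an unobserved, independent, finite-valued variable of entropy $\mathcal H_\infty$, redrawn at every step. This raises $\mathcal H(L)$ by a constant. It preserves the profile, irreducibility, aperiodicity, and finiteness of the MSP. The theorem follows. ∎

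## VII. The Range of Behaviors

### A. One curve at a time

A sequence with positive limit is the myopic entropy rate of an HMM with finite MSP exactly when its decrements are admissible. For sufficiency, take $q=h_\mu\delta_0$ in condition 3, which even yields an $\epsilon$-machine.

Similarly, a sequence tending to zero is $\mathcal H^+(L)$ for an $\epsilon$-machine with finite MSP exactly when its second difference is admissible. Necessity follows from Eq. (5) for $g+q$. For sufficiency, let $g$ be that second difference and take $q=\delta_0$.

### B. Forbidden and free modes

Let $0<\rho<1$, let $\vartheta/\pi$ be irrational, and consider:
$$h_\mu(L)=1+\rho^L(A+\cos\vartheta L).$$
For large $A$ this is positive, decreasing, and convex, and it has the spectral form of §II A. Yet no HMM with finite MSP produces it. On every residue class, its decrements contain a nonreal root as large in modulus as the positive one.

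Below the leading mode, by contrast, there is no restriction.

**Corollary 1.** *Fix $0<\rho<1$. Let the real sequences $f_1$ and $f_2$ each be a finitely supported sequence plus finitely many terms $P_\lambda(L)\lambda^L$ with $|\lambda|<\rho$. For sufficiently large $A$, $A'$, and $h_\mu$, chosen in that order, some $\epsilon$-machine with finite MSP has:*
$$h_\mu(L)=h_\mu+A\rho^L+f_1(L),\qquad\mathcal H^+(L)=A'\rho^L+f_2(L).$$

*Proof.* Large $A$ gives $g(L)\ge\rho^L$. Large $A'$ then gives $q(L)\ge\rho^L$ for $L\ge1$, and large $h_\mu$ gives $q(0)\ge0$. Both sequences are admissible with period one, and Eq. (3) holds. ∎

So, although one matrix $W$ drives both curves, their subdominant modes can be entirely unrelated. Any eigenvalue in the open unit disk, with a polynomial factor of any degree, can appear in one curve and be absent from the other.

### C. Scalar complexities

For an $\epsilon$-machine, recall the excess entropy $\mathbf E=\sum_{L\ge1}[h_\mu(L)-h_\mu]$ and the transient information $\mathbf T=\sum_{L\ge1}L[h_\mu(L)-h_\mu]$. The statistical complexity is $C_\mu=\mathcal H^+(0)$, the crypticity is $\chi=C_\mu-\mathbf E$, and the synchronization information is $\mathbf S=\sum_{L\ge0}\mathcal H^+(L)$. Equation (1) turns these into moments of the profile:
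$$\mathbf E=\sum_jj\,g(j),\quad\mathbf T=\sum_j\tbinom{j+1}2g(j),\quad\chi=\sum_jj\,q(j),\quad\mathbf S-\mathbf T=\sum_j\tbinom{j+1}2q(j).$$

**Corollary 2.** *Let $h_\mu>0$. The values $(h_\mu,\mathbf E,\chi,\mathbf T,\mathbf S)$ belong to an $\epsilon$-machine with finite MSP exactly when one of the following holds.*

1. *$\mathbf E=\chi=\mathbf T=\mathbf S=0$.*
2. *$\mathbf T=\mathbf E>0$, $0\le\chi\le h_\mu$, and $\mathbf S=\mathbf T+\chi$.*
3. *$\mathbf T>\mathbf E>0$, $\chi=0$, and $\mathbf S=\mathbf T$.*
4. *$\mathbf T>\mathbf E>0$, $\chi>0$, and*
$$\mathbf S-\mathbf T\ \ge\ \max_{m=1,2,\dots}\Bigl[m\chi-\tbinom m2h_\mu\Bigr].$$

*Proof.* The moment formulae give $\mathbf T\ge\mathbf E\ge0$ and $\chi\ge0$. If $\mathbf E=0$, Eq. (4) forces $q=h_\mu\delta_0$. If $\mathbf T=\mathbf E>0$, then $g$ is supported on $\{1\}$, and so $q$ is supported on $\{0,1\}$. All such profiles occur, which gives cases 1 and 2.

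Suppose $\mathbf T>\mathbf E$, so that $\mathbf E>0$. If $\chi=0$, then $q=h_\mu\delta_0$ and $\mathbf S=\mathbf T$. For $\chi>0$, sum against $q$ the integer inequality:
$$\tbinom{j+1}2\ge mj-\tbinom m2.$$
This gives the bound in case 4. Equality holds at $j=m-1$ and $j=m$, so the bound is attained by placing $q$ on two adjacent integers. Placing $q$ instead on $\{0,R\}$, with the same $h_\mu$ and $\chi$, gives $\mathbf S-\mathbf T=\chi(R+1)/2$, which is arbitrarily large. Convex combinations give every intermediate value.

To complete the profile in cases 3 and 4, support $g$ on $\{1,R'\}$ with:
$$g(R')=\frac{2(\mathbf T-\mathbf E)}{R'(R'-1)},\qquad g(1)=\mathbf E-\frac{2(\mathbf T-\mathbf E)}{R'-1}.$$
For large $R'$, both values are positive and Eq. (4) holds. The theorem supplies the machine. ∎

The inequality in case 4 is already implicit in the convexity result of Ref. [6]. What the theorem adds is that the list of constraints is complete.

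## VIII. Conclusion

The spectral decomposition of Ref. [2] leads from a machine to its convergence curves. The theorem identifies the range of that map at positive entropy rate and constructs a machine for every point in it. Gain and erasure must each be admissible. For a general generator they are otherwise independent. For an $\epsilon$-machine, the tail of the gain must bound the tail of the erasure up to a constant.

The machines are finite, but their state sets and alphabets depend on the target and may be large. Fixing the alphabet adds constraints, beginning with $h_\mu(1)\le\log_2|\mathcal A|$, and we have not characterized them. We have also left aside infinite MSPs and the case $h_\mu=0$, in which an $\epsilon$-machine is a single deterministic cycle.
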